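# Long-range charge order in the half-filled spinless Holstein chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove charge-density-wave (CDW) long-range order in the ground state of one-dimensional spinless fermions coupled to dispersionless quantum phonons. Miyao, Okida and Tominaga obtained such order under a strong, long-range, sign-alternating interaction between the fermions. We show that no interaction between the fermions is needed. The pure Holstein chain is ordered at every value of the dimensionless coupling if the phonon frequency is small, and at every frequency if the coupling is large. The strong-coupling result holds uniformly over all reflection-positive interactions, including the nearest-neighbor and the unscreened Coulomb repulsion.

## 1 Introduction and summary of the results

### 1.1 Overview

A half-filled chain of fermions can lower its energy by distorting the lattice with period two. For classical ions this Peierls instability is well understood. It was established by Kennedy and Lieb [KL] for bond distortions and by Lebowitz and Macris [LM] for the static Holstein model. Lieb and Nachtergaele [LN] studied interacting electrons by reflection positivity.

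Quantum phonons change the picture. Hirsch and Fradkin [HF] predicted that the spinless Holstein chain is metallic at weak coupling and has CDW order at strong coupling, and numerical work supports this [BMH]. Benfatto, Gallavotti and Lebowitz [BGL] proved that the ground state is disordered at weak coupling. To our knowledge, the existence of the ordered phase has not been proved.

The known proofs of order with quantum phonons all use an additional coupling that favors the alternating pattern. Macris and Piguet [MP] use a curved phonon branch in two and three dimensions, and note that their method reaches neither one dimension nor the flat branch. Miyao [M1, M2] uses a nearest-neighbor repulsion in the Holstein–Hubbard model. The closest result is that of Miyao, Okida and Tominaga [MOT, §1.7.2], for the chain studied here. Their integrability condition requires a long-range alternating interaction. It fails for zero interaction, for every finite-range interaction, and for the repulsion $|j|^{-\alpha}$.

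In this paper we remove that condition and prove order generated by the phonons themselves. We start from the reflection positivity found in [MOT], but replace the infrared bound by a contour argument in space and imaginary time. Combining contours with chessboard estimates goes back to [GJS, FL]. It was proposed for the Holstein model in [MP], where an implementation for two-level oscillators in two dimensions is reported.

The main difficulty is that the Hamiltonian need not contain any term that penalizes a domain wall. The penalty must be extracted from the fermionic kinetic energy. At strong coupling it is of order $t^2\omega/g^2$, which can be far smaller than the zero-point energy $\omega/2$ of a single oscillator.

### 1.2 The fermion-phonon system

Let $\Lambda=\{-\ell,\dots,\ell-1\}$, regarded as a ring of $L=2\ell$ sites. For $t,\omega>0$ and $g\in\mathbb R$, we consider

$$
H_\Lambda=H^{\rm F}_\Lambda+g\sum_{j}\delta\hat n_j(a_j+a_j^*)+\omega\sum_j a_j^*a_j ,
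$$

$$
H^{\rm F}_\Lambda=-t\sum_j(c_j^*c_{j+1}+c_{j+1}^*c_j)+\sum_{i\ne j}U_\Lambda(i-j)\,\delta\hat n_i\,\delta\hat n_j .
$$

Here $c_j$ and $a_j$ are fermionic and bosonic annihilation operators, and $\delta\hat n_j=c_j^*c_j-\frac12$. Both operators are restricted to the subspace with $\ell$ fermions. To make the ring translation invariant, we let two sites interact along both arcs joining them: $U_\Lambda(j)=U(j)+U(L-j)$ for $1\le j\le L-1$, extended periodically.

We assume the following throughout.

**(A)** $\ell\ge3$ is odd.

**(B)** There is a finite positive measure $\rho$ on $[-1,1]$ such that $W(j):=(-1)^{j+1}U(j)=\int\mu^{j-1}d\rho(\mu)$ for all $j\ge1$.

By the Hamburger moment theorem, (B) is the reflection positivity condition (B.1) of [MOT] for bounded $U$. We measure the strength of the interaction by

$$
u=\sum_{k\ge0}\{U(4k+1)-2U(4k+2)+U(4k+3)\}=\sum_{k\ge0}\int\mu^{4k}(1+\mu)^2d\rho\in[0,\infty].
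$$

This number vanishes only when $U$ is constant, which at fixed filling is equivalent to $U=0$.

**Example.** Condition (B) holds for $U=0$ and for the nearest-neighbor repulsion, where $u=U(1)$. It also holds for $U(j)=j^{-\alpha}$ and $U(j)=(-1)^{j+1}j^{-\alpha}$, with any $\alpha>0$.

The ground state $\psi$ of $H_\Lambda$ is unique [MOT, §1.4]. Write $\langle\cdot\rangle$ for its expectation and set

$$
G_\Lambda(j)=(-1)^j\langle\delta\hat n_0\,\delta\hat n_j\rangle .
$$

Below, $G$ denotes an arbitrary pointwise limit of $G_\Lambda$ along a sequence $\Lambda\uparrow\mathbb Z$. *CDW long-range order* means that $\liminf_{|j|\to\infty}G(j)>0$ for every such limit.

### 1.3 Principal questions

**Q. 1.** Can the quantized phonons produce long-range order on their own?

**Q. 2.** For which interactions $U$ does the order occur?

### 1.4 Order induced by the phonons

Set

$$
\varepsilon=g^2/\omega,\qquad \lambda=\varepsilon/t,\qquad \gamma=|g|/\omega .
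$$

For $g\neq0$, let $\Delta>0$ be the solution of the gap equation

$$
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dk}{\sqrt{4t^2\cos^2k+\Delta^2}}=\frac1\varepsilon . \tag{1.1}
$$

**Theorem 1.1.** *For each $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, with the following property. If $g\ne0$ and*

$$
\gamma^2\ge C_\delta\,e^{2\pi/\lambda}\log(1+\lambda),\qquad u\le C_\delta^{-1}\varepsilon\, e^{-3\pi/\lambda}, \tag{1.2}
$$

*then*

$$
\limsup_{|j|\to\infty}\Big|G(j)-\frac{\Delta^2}{4\varepsilon^2}\Big|\le\delta\,\frac{\Delta^2}{4\varepsilon^2}.
$$

*In particular, the ground state has CDW long-range order.*

**Remark.** Consider the pure Holstein chain, $U=0$.

(i) For every $\lambda>0$, order holds when $\omega\le C_\delta^{-1}te^{-2\pi/\lambda}$. The Peierls instability therefore survives quantization at every coupling, and the order parameter tends to its static value as $\omega\to0$.

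(ii) For fixed $t$ and $\omega$, order holds for all large $|g|$. By [BGL], a lower bound on $|g|$ is necessary.

(iii) Non-rigorous arguments place the transition at $\omega\approx\Delta$ when $\omega\ll t$ [CB], that is, at $\lambda\approx\pi/\log(t/\omega)$. They place it at $\gamma^2\approx\log(\omega/t)$ when $\omega\gg t$ [HF, BMH]. Condition (1.2) reaches $\lambda=(2\pi+o(1))/\log(t/\omega)$ and $\gamma^2=C\log(\omega/t)$, respectively. We do not prove that these scales are optimal.

### 1.5 Order for general interactions

**Theorem 1.2.** *For each $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, such that*

$$
\liminf_{|j|\to\infty}G(j)\ge\frac{1-\delta}{4}
$$

*in each of the following cases:*

(i) *$u\ge C_\delta t$, with $g$ and $\omega$ arbitrary;*

(ii) *$g^2\ge C_\delta\,\omega\{t+\omega\log(2+\omega/t)\}$, with $U$ arbitrary.*

Case (i) is the small-hopping statement of [MOT] without its summability and integrability conditions. For $g=0$ and nearest-neighbor $U$ it is the known Néel order of the XXZ chain; see [ADW] for a sharp result.

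The next theorem shows that a static Peierls instability always survives at small frequency. Define the static energy per site

$$
v(b)=e(b)+\frac{b^2}{4\varepsilon},\qquad e(b)=\frac1L\inf\operatorname{spec}\Big(H_\Lambda^{\rm F}-b\sum_j(-1)^j\delta\hat n_j\Big),
$$

and let $v_*=\min_{b\in\mathbb R} v(b)$. Consider the condition

**(S)** $\ \liminf_{\Lambda\uparrow\mathbb Z}\{v(0)-v_*\}>0$.

**Theorem 1.3.** *Fix $t$, $U$ and $\varepsilon>0$, and let $g^2=\varepsilon\omega$. If* (S) *holds, then the ground state has CDW long-range order for all sufficiently small $\omega$. Condition* (S) *holds for every $U$ when $\lambda>8/\pi$.*

We have not decided whether (S) holds for every $U$ at every $\lambda>0$.

The constants $C_\delta$ are not optimized. For this reason we also record an explicit criterion, obtained by the method of [MOT], which contains the whole parameter range of that paper.

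**Proposition 1.4.** *Suppose that $\sum_j|W(j)|<\infty$ and that $\hat R^{-1/2}$ is integrable on $[-\pi,\pi]$, where $\hat R(p)=4\sum_{j\ge1}W(j)(1-\cos pj)$. Then*

$$
\lim_{|j|\to\infty}G(j)\ge\frac14-\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt{\frac{t(1+\cos p)}{\pi\hat R(p)}}\,dp .
$$

The hypothesis of [MOT] is the positivity of the right-hand side with $t$ replaced by $2\pi t$.

### 1.6 Organization

Section 2 introduces staggered variables, derives the consequences of reflection positivity, and shows that phonon order implies charge order. Section 3 proves that a single operator inequality suffices for long-range order. Section 4 establishes that inequality, and Section 5 completes the proofs. Appendix A contains an estimate for a double-well oscillator.

The letter $C$ denotes absolute constants. The size required by the phrase "for large $\Lambda$" may depend on all parameters.

## 2 Reflection positivity in staggered variables

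### 2.1 Expression of the Hamiltonian

Define

$$
\sigma_j=2(-1)^j\delta\hat n_j,\qquad \tilde a_j=(-1)^{j+1}a_j,\qquad y_j=g(\tilde a_j+\tilde a_j^*).
$$

Thus $4G_\Lambda(j)=\langle\sigma_0\sigma_j\rangle$. The Hilbert space is $L^2(\mathcal S\times\mathbb R^\Lambda)$, where

$$
\mathcal S=\Big\{\sigma\in\{\pm1\}^\Lambda:\sum_j(-1)^j\sigma_j=0\Big\}.
$$

If $g=0$, the phonons decouple and we omit them.

Since $\ell$ is odd, every nonzero hopping matrix element in the occupation basis equals $-t$, including those across the boundary bond. After subtracting a constant from $H^{\rm F}_\Lambda$, the Hamiltonian becomes

$$
H=\mathbb T+\mathbb U-\frac12\sum_jy_j\sigma_j+\sum_j\Big(-\omega^2\varepsilon\,\partial_{y_j}^2+\frac{y_j^2}{4\varepsilon}-\frac\omega2\Big), \tag{2.1}
$$

$$
\mathbb T=-t\sum_j(S_j^+S_{j+1}^++S_j^-S_{j+1}^-),\qquad
\mathbb U=\frac18\sum_{i\ne j}W_\Lambda(i-j)(\sigma_i-\sigma_j)^2=\frac14\langle\sigma|R\sigma\rangle .
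$$

Here $S_j^\pm$ raises or lowers $\sigma_j$, and $W_\Lambda(j)=W(j)+W(L-j)$. The operator $R$ on $\ell^2(\Lambda)$ is the convolution with symbol

$$
R(p)=2\sum_{j=1}^{L-1}W(j)(1-\cos pj),\qquad p\in\tfrac{2\pi}L\mathbb Z .
$$

As in [MOT], we write $A\unrhd B$ when $A-B$ maps nonnegative functions to nonnegative functions. If $A\unrhd B\unrhd0$, then $\|A\|\ge\|B\|$. Let $E$ be the ground state energy of $H$. We have $e^{-\beta H}\unrhd0$, and we may take $\psi>0$. By uniqueness, $\psi$ is invariant under the shift $j\mapsto j+1$ and under $(\sigma,y)\mapsto(-\sigma,-y)$.

**Lemma 2.1.** *There are finite numbers $u_\Lambda\ge0$, increasing to $u$, such that*

$$
R(p)\ge u_\Lambda(1-\cos p),\qquad (1+\cos p)R(p)\le4u_\Lambda .
$$

*In particular, $\mathbb U\ge\frac12u_\Lambda\,\#\{j:\sigma_j\ne\sigma_{j+1}\}\geq0$.*

*Proof.* Summing geometric series gives, for $p\neq0$,

$$
R(p)=2\int\frac{(1+\mu)(1-\mu^L)}{1-\mu}\,\frac{1-\cos p}{1-2\mu\cos p+\mu^2}\,d\rho(\mu).
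$$

The first fraction is read as a polynomial. The only exception to this formula is that an atom of $\rho$ at $-1$ adds a nonnegative term to $R(\pi)$, which affects neither bound. Put

$$
u_\Lambda=\int\frac{(1+\mu)(1-\mu^L)}{(1-\mu)(1+\mu^2)}\,d\rho .
$$

Since $L$ is even, $u_\Lambda\uparrow u$ by monotone convergence. The two bounds follow from $\sin^2p\le1-2\mu\cos p+\mu^2\le2(1+\mu^2)\le4$. $\square$

### 2.2 The reflection inequality

For $h,b\in\mathbb R^\Lambda$, set $\mathbb U(h)=\frac14\langle\sigma-h|R(\sigma-h)\rangle$ and

$$
H(h)=H-\mathbb U+\mathbb U(h),\qquad H^{\rm F}(h,b)=\mathbb T+\mathbb U(h)-\frac12\sum_jb_j\sigma_j .
$$

We write $H[w]$ for either operator, with $w_j=h_j$ or $w_j=(h_j,b_j)$. The following argument is the standard one of [DLS, FILS], adapted to the half-filled subspace as in [MOT].

Cut the ring at two antipodal bonds, and identify the halves by the reflection $r$. Without the constraint $\sigma\in\mathcal S$, the Hilbert space is a tensor square $\mathfrak K\otimes\mathfrak K$. Let $w_\pm$ be the restrictions of $w$ to the halves. Then

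$$
H[w]=H_0(w_-)\otimes1+1\otimes H_0(w_+)-\sum_\alpha C_\alpha(w_-)\otimes C_\alpha(w_+),
$$

where all operators are real and the $C_\alpha$ are bounded. For the hopping term, take $C_\alpha=\sqrt t\,S_j^\pm$ at the two end sites. For the interaction, label the sites of a half by $0,\dots,\ell-1$ and use the positive semidefiniteness of

$$
W_\Lambda(i+j+1)=\int\big(\mu^i\mu^j+\mu^{\ell-1-i}\mu^{\ell-1-j}\big)\,d\rho .
$$

The reflection exchanges even and odd sites. Hence the projection onto $\sigma\in\mathcal S$ is $\Pi=\sum_q\Pi_q\otimes\Pi_q$, where $\Pi_q$ are the spectral projections of $\sum(-1)^j\sigma_j$ on one half.

Let $f_k,f_k'$ be bounded real multiplication operators on $\mathfrak K$. The Dyson expansion in the cross terms gives

$$
\operatorname{Tr}\Big[\Pi\prod_{k=1}^n(f_k\otimes f_k')e^{-\beta H[w]}\Big]=\int X_\xi(w_-,f)\,X_\xi(w_+,f')\,dm(\xi). \tag{2.2}
$$

Here $\xi$ records $q$ and the labels and times of the cross terms. The measure $m$ is positive and independent of $w,f,f'$, and $X_\xi$ is a real trace over $\mathfrak K$. The expansion converges absolutely by Hölder's inequality for traces.

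**Lemma 2.2.** *We have $\inf\operatorname{spec}H^{\rm F}(h,b)\ge\sum_je(b_j)$ and $\inf\operatorname{spec}H(h)\ge E$.*

*Proof.* Let $\mathcal E(w)=\inf\operatorname{spec}H[w]$, and let $w^\pm$ be the reflection-symmetric extensions of $w_\pm$. Apply the Cauchy–Schwarz inequality to (2.2) with $n=1$ and $f=f'=1$, and let $\beta\to\infty$. This gives $2\mathcal E(w)\ge\mathcal E(w^+)+\mathcal E(w^-)$.

The same inequality holds for

$$
\mathcal D(w)=\mathcal E(w)-\frac1L\sum_j\mathcal E(w_j,\dots,w_j).
$$

Minimize $\mathcal D$ over configurations with entries in a fixed finite set. If $w$ is a minimizer, so are $w^\pm$. Reflecting repeatedly at the end of a longest run of equal entries produces a constant minimizer, for which $\mathcal D=0$. Hence $\mathcal D\ge0$. Finally, $\mathbb U(h)=\mathbb U$ when $h$ is constant. $\square$

### 2.3 From phonon order to charge order

Write $\sigma(f)=\sum_jf_j\sigma_j$, and let $\hat\sigma_p=\sigma(f)$ for $f_j=L^{-1/2}e^{ipj}$. Put $\bar t=-\langle\mathbb T\rangle/L\in[0,t]$. A hop on the bond $\{j,j+1\}$ changes $\sigma(f)$ by $\pm2(f_j+f_{j+1})$. The double commutator identity therefore reads

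$$
\langle\sigma(f)\psi|(H-E)\sigma(f)\psi\rangle=2\bar t\sum_j|f_j+f_{j+1}|^2 . \tag{2.3}
$$

For $\hat\sigma_p$, the right-hand side is $4\bar t(1+\cos p)$. The same identity holds for the ground state of $H^{\rm F}(0,b)$ with constant $b$.

The next lemma is a pointwise, zero-temperature analogue of the coexistence result used in [MP].

**Lemma 2.3.** *Let $g\ne0$ and let $I$ be a closed interval. Suppose that $\langle y_0y_j\rangle\in I$ for all $j\in\Lambda$ and all large $\Lambda$. Then $\operatorname{dist}(4\varepsilon^2G(j),I)\to0$ as $|j|\to\infty$.*

*Proof.* For real $f$, let $B=\tilde a(f)-\frac g{2\omega}\sigma(f)$, where $\tilde a(f)=\sum_j f_j\tilde a_j$. The pull-through formula $(H-E+\omega)\tilde a(f)\psi=\frac g2\sigma(f)\psi$ yields

$$
B\psi=-\frac g{2\omega}\,\frac{H-E}{H-E+\omega}\,\sigma(f)\psi .
$$

Since $x^2/(x+\omega)^2\le x/(4\omega)$ for $x\geq0$, (2.3) gives $\|B\psi\|^2\le g^2t\|f\|^2/(2\omega^3)$. Also $\|B^*\psi\|^2=\|B\psi\|^2+\|f\|^2$.

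Put $z_j=y_j-\varepsilon\sigma_j$, so that $\sum_jf_jz_j=g(B+B^*)$. We have shown that $\|\sum_jf_jz_j\psi\|\le C_0\|f\|$, with $C_0$ independent of $\Lambda$. By translation invariance,

$$
\langle y_0y_j\rangle-4\varepsilon^2G_\Lambda(j)=\langle y_0z_j\rangle+\varepsilon\langle\sigma_0z_{-j}\rangle .
$$

Since $\|y_0\psi\|\le C_0+\varepsilon$, duality shows that this sequence has $\ell^2(\Lambda)$ norm at most $C_0(C_0+2\varepsilon)$. Fatou's lemma gives $\sum_{j\in\mathbb Z}\operatorname{dist}(4\varepsilon^2G(j),I)^2<\infty$. $\square$

## 3 A criterion for long-range order

### 3.1 Statement of the result

For sign variables $s_j=\pm1$, let $N_1=\#\{j:s_j\ne s_{j+1}\}$. Given $d>0$, let $N_0=\#\{j:|y_j|<d\}$. We regard both as multiplication operators.

**Proposition 3.1.** *Let $\theta\ge12$ and $\kappa>0$. Assume one of the following.*

**(P)** *$s_j=\operatorname{sgn}y_j$, and for some $d>0$, as quadratic forms,*

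$$
H-E\ge\kappa N_1+\Big(\kappa+\frac{\theta^2\omega^2\varepsilon}{d^2}\Big)N_0-\frac{\kappa L}{32}.
$$

**(F)** *$s_j=\sigma_j$, $\ H-E-\mathbb T\ge\kappa N_1$, and $t\cosh4\theta\le\kappa/32$.*

*Then $\langle s_is_j\rangle\ge1-Ce^{-\theta}$ for all $i,j\in\Lambda$.*

Set $\beta=2\theta/\kappa$ and $K=e^{-\beta(H-E)}$. Let $P_s$ be the projection onto the sign configuration $s\in\{\pm1\}^\Lambda$.

Fix a parity, and call the bonds $\{j,j+1\}$ with $j$ of that parity *cells*. There are $\ell$ cells, and they are disjoint. For a set $A$ of cells, let $\chi_A(s,s')$ be the indicator that, in every cell $\{j,j+1\}\in A$, the four signs $s_j,s_{j+1},s_j',s_{j+1}'$ are not all equal. Define the self-adjoint trace class operator

$$
K_A=\sum_{s,s'}\chi_A(s,s')P_{s'}KP_s\unrhd0 .
$$

Note that $\|K_\varnothing\|=\|K\|=1$. The key estimate is the following.

**Lemma 3.2.** *Under* (P) *or* (F), *we have $\|K_A\|\le q^{|A|}$ for every $A$, where $q=5e^{-\theta/2}$.*

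### 3.2 Proof of Proposition 3.1 assuming Lemma 3.2

Since $K\unrhd0$ and $K\psi=\psi$, the numbers $\langle\psi|P_{s^n}K\cdots KP_{s^0}\psi\rangle$ define a stationary random field $s_j(k)$ on the cylinder $\Lambda\times\mathbb Z$. Call a plaquette *bad* if the signs at its four corners are not all equal.

Among any $n$ plaquettes, at least $n/2$ lie over bonds of the same parity. Keep only these, and let $A_k$ be the corresponding cells in the $k$-th time layer. The probability that all $n$ plaquettes are bad is then at most $\prod_k\|K_{A_k}\|\le q^{n/2}$.

Put $x=4\sqrt q$, which is less than $1/2$. The probability that a self-avoiding path of $n$ bad plaquettes starts at a given plaquette is at most $x^n$. In particular, all clusters of bad plaquettes are finite almost surely.

Consider the dual edges that separate opposite signs. They join bad plaquettes and form a graph with even degrees, so they decompose into finite simple cycles. Suppose that $s_i(0)\ne s_j(0)$, and fix an arc from $i$ to $j$ at time $0$. Some cycle, of length $n\ge4$, crosses this arc an odd number of times.

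That cycle must cross one of the first $n$ or last $n$ bonds of the arc. Otherwise it would stay within the columns over the arc, so all its crossings of the circle $\Lambda\times\{0\}$ would lie on the arc. But a closed cycle crosses this circle an even number of times. Therefore

$$
\mathbb P[s_i(0)\ne s_j(0)]\le\sum_{n\ge4}2nx^n\le Ce^{-\theta}.\qquad\square
$$

### 3.3 Reduction to dense sets of cells

The usual chessboard estimate for two-site blocks requires $4\mid L$, which (A) excludes. The following lemma replaces it.

**Lemma 3.3.** *The maximum of $\|K_A\|^{1/|A|}$ over nonempty $A$ is attained at a set with $|A|\ge L/8$.*

*Proof.* Let $q_*$ be the maximum; we may assume $q_*>0$. Call $A$ *extremal* if $\|K_A\|=q_*^{|A|}$.

Take a cell $c\notin A$. Since $\ell$ is odd, the bond antipodal to $c$ is not a cell. The reflection $r$ through $c$ therefore splits $A$ into two parts $A_\pm$ without cutting any of its cells. Let $A^\pm=A_\pm\cup rA_\pm$.

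Expand $\operatorname{Tr}K_A^{2n}$ as a sum over sign configurations and apply (2.2). The indicators factor over the two halves, so the Cauchy–Schwarz inequality gives

$$
(\operatorname{Tr}K_A^{2n})^2\le\operatorname{Tr}K_{A^+}^{2n}\,\operatorname{Tr}K_{A^-}^{2n}.
$$

Letting $n\to\infty$, we obtain $\|K_A\|^2\le\|K_{A^+}\|\,\|K_{A^-}\|$. Since $|A^+|+|A^-|=2|A|$, both $A^\pm$ are extremal whenever $A$ is.

Identify the cells with $\mathbb Z/\ell\mathbb Z$. If the set of all cells is extremal, we are done. Otherwise consider triples $(A,c,n)$ with $A$ extremal, $2\le n\le\ell$, and

$$
c,\ c+n\notin A,\qquad |A\cap\{c+1,\dots,c+n-1\}|\ge n/2 .
$$

A maximal run of consecutive cells in a nonempty extremal set gives such a triple. Choose a triple with $n$ maximal. If $n\le(\ell-1)/2$, reflection through $c+n$ gives a triple with $2n$ in place of $n$, a contradiction. Hence $n>\ell/2$, and $|A|\geq n/2>L/8$. $\square$

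### 3.4 Proof of Lemma 3.2

By Lemma 3.3, we may assume $|A|\ge L/8$. We use exponential weights, following Agmon [A] and Davies [D].

If the four signs in a cell $\{j,j+1\}$ are not all equal, at least one of five events occurs:

- $s_j'\ne s_{j+1}'$;
- $(s_i,s_i')=(\mp1,\pm1)$, for one of the two sites $i$ and one of the two choices of sign.

Choosing one event in each cell of $A$, we see that $K_A$ is dominated, in the sense of $\unrhd$, by a sum of $5^{|A|}$ operators $1_{B'}K1_B$. Here $B$ and $B'$ are the resulting conditions on $s$ and $s'$. It suffices to bound the norm of each by $e^{-\theta|A|/2}$.

Let $f_i=\max\{-1,\min\{1,y_i/d\}\}$ in case (P), and $f_i=\sigma_i$ in case (F). To the chosen event in a cell $c$, associate the following function of $\tau\in[0,1]$, respectively:

$$
\Phi^c_\tau=\tau(1-f_jf_{j+1}),\qquad
\Phi^c_\tau=\tfrac12\{\pm f_i+(2\tau-1)(1-|f_i|)\}.
$$

In the first case, $\Phi^c_0=0$, and $\Phi^c_1\ge1$ on $B'$. In the second, $\Phi^c_0=-\frac12$ on $B$ and $\Phi^c_1=\frac12$ on $B'$. Thus $F_\tau=\theta\sum_{c\in A}\Phi^c_{\tau/\beta}$, defined for $\tau\in[0,\beta]$, satisfies

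$$
\inf_{B'}F_\beta-\sup_BF_0\ge\theta|A|. \tag{3.1}
$$

Let $\varphi_\tau=e^{-\tau(H-E)}\varphi$ and $\eta_\tau=e^{F_\tau}\varphi_\tau$. For $\tau>0$,

$$
\frac12\frac d{d\tau}\|\eta_\tau\|^2=\langle\eta_\tau|(\partial_\tau F_\tau)\eta_\tau\rangle-\operatorname{Re}\langle e^{2F_\tau}\varphi_\tau|(H-E)\varphi_\tau\rangle . \tag{3.2}
$$

*Case* (P). The weight is a bounded Lipschitz function of $y$ alone. Integration by parts shows that the real part in (3.2) equals

$$
\langle\eta_\tau|(H-E-\omega^2\varepsilon|\nabla F_\tau|^2)\eta_\tau\rangle .
$$

Because the cells are disjoint,

$$
\partial_\tau F_\tau\le\frac\kappa2(2N_1+N_0),\qquad|\nabla F_\tau|^2\le\frac{\theta^2}{d^2}N_0 .
$$

*Case* (F). The weight depends on $\sigma$ alone, and $\partial_\tau F_\tau\le\kappa N_1$. The real part in (3.2) equals $\langle\eta_\tau|(H-E-\mathbb T+\mathbb T')\eta_\tau\rangle$, where

$$
\mathbb T'_{\sigma\sigma'}=\mathbb T_{\sigma\sigma'}\cosh\{F_\tau(\sigma)-F_\tau(\sigma')\}.
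$$

A hop affects at most two cells and so changes $F_\tau$ by at most $4\theta$. Hence $\|\mathbb T'\|\le tL\cosh4\theta$.

In both cases, the hypothesis bounds (3.2) by $(\kappa L/32)\|\eta_\tau\|^2$. Consequently

$$
\|e^{F_\beta}Ke^{-F_0}\|\le e^{\theta L/16}\le e^{\theta|A|/2}.
$$

Together with (3.1), this gives $\|1_{B'}K1_B\|\le e^{-\theta|A|/2}$. $\square$

## 4 Energy inequalities

In this section $g\neq0$.

### 4.1 The static energy

For $y\in\mathbb R^\Lambda$, define

$$
\mathcal V(y)=\inf\operatorname{spec}H^{\rm F}(0,y)+\frac{|y|^2}{4\varepsilon}.
$$

By (2.1) and Lemma 2.2,

$$
H\ge\sum_j\Big(-\omega^2\varepsilon\,\partial^2_{y_j}-\frac\omega2\Big)+\mathcal V(y),\qquad \mathcal V(y)\ge\sum_jv(y_j). \tag{4.1}
$$

For an upper bound, take a fermionic vector $\varphi$ times the coherent phonon state with $\langle y_j\rangle=b$ for all $j$. Its energy is

$$
\Big\langle\varphi\Big|\Big(\mathbb T+\mathbb U-\frac b2\sum_j\sigma_j\Big)\varphi\Big\rangle+\frac{Lb^2}{4\varepsilon}. \tag{4.2}
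$$

In particular, $E\le Lv_*$.

**Lemma 4.1.** *We have*

$$
\mathcal V(y)-Lv_*\ge\frac{u_\Lambda}{8\varepsilon(2u_\Lambda+\varepsilon)}\sum_j(y_j-y_{j+1})^2 .
$$

*Proof.* Put $h=(R+\varepsilon)^{-1}y$ and $b=\varepsilon h$. Then $Rh+b=y$, so $H^{\rm F}(h,b)=H^{\rm F}(0,y)+\frac14\langle h|Rh\rangle$. Lemma 2.2 and the bound $e(b_j)\ge v_*-b_j^2/4\varepsilon$ give

$$
\mathcal V(y)-Lv_*\ge\frac{|y|^2}{4\varepsilon}-\frac14\langle h|(R+\varepsilon)h\rangle=\frac1{4\varepsilon}\Big\langle y\Big|\frac R{R+\varepsilon}y\Big\rangle .
$$

Now use $R(p)\ge u_\Lambda(1-\cos p)$. $\square$

### 4.2 Free fermions in a static field

Lemma 4.1 says nothing when $U=0$, so we next extract a domain wall penalty from the hopping term. A superscript $0$ denotes a quantity computed with $U=0$. Since $\mathbb U\ge0$, we have $\mathcal V\ge\mathcal V^0$.

Let $E_k(b)=\sqrt{4t^2\cos^2k+b^2}$, where $k$ runs over the $L$ momenta of the ring. For large $\Lambda$, the equation

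$$
\frac1L\sum_k\frac1{E_k(\Delta_\Lambda)}=\frac1\varepsilon
$$

has a unique positive solution, and $\Delta_\Lambda\to\Delta$. **In the rest of Section 4 we assume that $\Lambda$ is large and write $\Delta$ for $\Delta_\Lambda$.** Put $M=\sqrt{\Delta^2+4t^2}$. Then

$$
\Delta\le\varepsilon\le M,\qquad \Delta/M\ge\tfrac12e^{-\pi/\lambda}. \tag{4.3}
$$

The first two bounds follow from the gap equation. For the last, use $|\sin k|\le|k|$ in (1.1) to get $1/\varepsilon\ge(\pi t)^{-1}\operatorname{arsinh}(\pi t/\Delta)$. Thus the infinite-volume gap is at least $2\pi te^{-\pi/\lambda}$, which gives the bound for large $\Lambda$.

**Lemma 4.2.** *The following hold.*

(i) *$v^0(b)-v^0_*\ge(|b|-\Delta)^2/(70M)$, and $v_*^0=v^0(\Delta)$.*

(ii) *For every $y$, there are numbers $\xi_j$ with $|\xi_j|\le\min\big\{\sqrt2\,t,\ t^2/\min(|y_j|,\Delta)\big\}$ such that*

$$
\mathcal V^0(y)-Lv^0_*\ge\frac1{4M}\sum_j(|y_j|-\Delta+\xi_j)^2+\frac1{8M}\sum_j\Gamma_j,
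\qquad
\Gamma_j=\frac{t^2(y_j-y_{j+1})^2}{y_j^2+y_{j+1}^2+4t^2}.
$$

*Proof.* As in [KL, LM], we work with the square of the one-particle Hamiltonian. Let $J$ be the adjacency matrix of the ring and $x=\operatorname{diag}((-1)^{j+1}y_j)$, and put $D=-tJ+x$. Filling the negative levels gives

$$
\mathcal V^0(y)\ge-\tfrac12\operatorname{Tr}|D|+\frac{|y|^2}{4\varepsilon}.
$$

Equality holds for constant $y=b$, because the eigenvalues then occur in pairs $\pm E_k(b)$.

Call a matrix *even* or *odd* if it commutes or anticommutes with $\operatorname{diag}((-1)^j)$. Put

$$
Y=\sqrt{t^2J^2+\Delta^2},\qquad Z=|D|-Y .
$$

The matrix $Y$ is even, $\Delta\le Y\le M$, and $(Y^{-1})_{jj}=1/\varepsilon$. Moreover,

$$
D^2=Y^2+(x^2-\Delta^2)-t(Jx+xJ),
$$

and the last term is odd. Hence $\operatorname{Tr}(D^2Y^{-1})=\operatorname{Tr}Y+(|y|^2-L\Delta^2)/\varepsilon$. This gives the identity

$$
-\tfrac12\operatorname{Tr}|D|+\frac{|y|^2}{4\varepsilon}=Lv^0(\Delta)+\tfrac14\operatorname{Tr}(ZY^{-1}Z). \tag{4.4}
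$$

(i) For constant $y=b$, (4.4) becomes

$$
v^0(b)-v^0(\Delta)=\frac1{4L}\sum_k\frac{(b^2-\Delta^2)^2}{E_k(\Delta)\{E_k(b)+E_k(\Delta)\}^2}.
$$

For large $\Lambda$, at least a fraction $\Delta/(2M)$ of the momenta satisfy $2t|\cos k|\le\Delta$. For these, the denominator is at most $\sqrt2(1+\sqrt2)^2\Delta(|b|+\Delta)^2$. Since $8\sqrt2(1+\sqrt2)^2<70$, the claim follows.

(ii) Write $|D|=P+N$, with $P$ even and $N$ odd. Then $N$ is the odd part of $Z$, and

$$
\operatorname{Tr}(ZY^{-1}Z)\ge\frac{\operatorname{Tr}Z^2}M\ge\frac1M\Big(\sum_jZ_{jj}^2+\operatorname{Tr}N^2\Big).
$$

For the diagonal entries we have

$$
|y_j|\le|D|_{jj}\le\sqrt{y_j^2+2t^2},\qquad\Delta\le Y_{jj}\le\sqrt{\Delta^2+2t^2}.
$$

So $\xi_j=Z_{jj}-(|y_j|-\Delta)$ obeys the stated bound.

Comparing odd parts in $|D|^2=D^2$ gives $PN+NP=-t(Jx+xJ)$. The $(j,j+1)$ entry of the right-hand side has modulus $t|y_j-y_{j+1}|$. For the standard basis vectors $e_j$, we have $\|Pe_j\|^2\le\|De_j\|^2=y_j^2+2t^2$. The Cauchy–Schwarz inequality therefore yields

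$$
t^2(y_j-y_{j+1})^2\le(y_j^2+y_{j+1}^2+4t^2)\big(\|Ne_j\|^2+\|Ne_{j+1}\|^2\big).
$$

Summing over $j$ gives $\sum_j\Gamma_j\le2\operatorname{Tr}N^2$. $\square$

**Lemma 4.3.** *We have $E\le L(v^0_*+\eta_U)$, where $\eta_U=4ut^2/(\varepsilon\Delta)$.*

*Proof.* In (4.2), take $b=\Delta$, and let $\varphi$ be the ground state of $\mathbb T-\frac\Delta2\sum_j\sigma_j$. It is translation invariant, and the spectral gap above it is at least $2\Delta$. Its hopping energy satisfies

$$
\bar t=\frac1{2L}\sum_k\frac{4t^2\cos^2k}{E_k(\Delta)}\le\frac{2t^2}\varepsilon .
$$

For $p\ne0$, the vector $\hat\sigma_p\varphi$ is orthogonal to $\varphi$. Thus (2.3) gives $\|\hat\sigma_p\varphi\|^2\le2\bar t(1+\cos p)/\Delta$. By Lemma 2.1,

$$
\langle\varphi|\mathbb U\varphi\rangle=\frac14\sum_{p\neq0}R(p)\|\hat\sigma_p\varphi\|^2\le\frac{2u\bar tL}\Delta\le\eta_UL .\qquad\square
$$

### 4.3 Zero-point motion

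In this subsection, $s_j=\operatorname{sgn}y_j$ and

$$
d=\frac\Delta8,\qquad\kappa=\frac{t^2\Delta^2}{1024M^3}\le\frac{\Delta^2}{4096M}. \tag{4.5}
$$

**Proposition 4.4.** *The inequality*

$$
H-Lv^0_*\ge\kappa N_1+\Big(\kappa+\frac{\Delta^2}{250M}\Big)N_0-\eta_0L \tag{4.6}
$$

*holds with $\eta_0=\omega/2$. If $\lambda\ge200$ and $\gamma^2\ge128$, it also holds with*

$$
\eta_0=C\,\frac{t^2}\varepsilon\Big(\frac1\gamma+\frac1{\lambda^2}+\lambda^2e^{-\gamma^2/64}\Big). \tag{4.7}
$$

The second assertion uses the following lemma, proved in Appendix A.

**Lemma 4.5.** *If $\nu,\Delta>0$ and $\nu\Delta^2\ge32$, then on $L^2(\mathbb R)$,*

$$
-\partial_y^2+\nu^2(|y|-\Delta)^2\ge\nu+\frac{\nu^2\Delta^2}8\,1_{\{|y|<\Delta/8\}}-\frac{\nu^2\Delta^2}4e^{-\nu\Delta^2/16}.
$$

*Proof of Proposition 4.4.* If $s_j\ne s_{j+1}$ and $|y_j|\ge d$, then $\Gamma_j\ge t^2d^2/(d^2+4t^2)\geq t^2\Delta^2/(64M^2)$. Hence

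$$
\frac1{8M}\sum_j\Gamma_j\ge2\kappa(N_1-N_0)_+ . \tag{4.8}
$$

By Lemma 4.2 (ii), this is a lower bound for $\mathcal V^0-Lv_*^0$. By (4.1) for $U=0$ and Lemma 4.2 (i), so is $\Delta^2N_0/(100M)$. Averaging the two bounds and discarding the phonon kinetic energy proves (4.6) with $\eta_0=\omega/2$.

For the second assertion we keep the kinetic energy. By (4.3), $\Delta/\varepsilon$ and $M/\varepsilon$ lie in $[0.99,1.01]$, and $M\le\varepsilon(1+2\lambda^{-2})$. Put

$$
\alpha=\min\Big\{\frac12,\frac\gamma{\lambda^2}\Big\},\qquad a=\frac{1-\alpha}{4M}.
$$

If $|y_j|\ge d$, then $|\xi_j|\le8t^2/\Delta$, and we use $(X+\xi)^2\ge(1-\alpha)X^2-\xi^2/\alpha$. If $|y_j|<d$, we use $|\xi_j|\le\sqrt2\,t$. Together these give

$$
\frac{(|y_j|-\Delta+\xi_j)^2}{4M}\ge a(|y_j|-\Delta)^2-t\,1_{\{|y_j|<d\}}-\frac{16t^4}{\alpha M\Delta^2}.
$$

Apply Lemma 4.5 with $\nu^2=a/(\omega^2\varepsilon)$. We have $\nu\Delta^2\ge\gamma^2/4\ge32$ and $0.1\varepsilon\le a\Delta^2\le\varepsilon/4$. Also,

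$$
\omega^2\varepsilon\nu=\frac\omega2\sqrt{\frac{(1-\alpha)\varepsilon}M}\ge\frac\omega2\Big(1-\alpha-\frac2{\lambda^2}\Big).
$$

Combining these estimates with (4.1), Lemma 4.2 (ii) and (4.8), we obtain

$$
H-Lv_*^0\ge\kappa(N_1-N_0)+\Big(\frac\varepsilon{100}-t\Big)N_0-L\Big\{\frac{\alpha\omega}2+\frac\omega{\lambda^2}+\varepsilon e^{-\gamma^2/64}+\frac{16t^4}{\alpha M\Delta^2}\Big\}.
$$

Here $\varepsilon/100-t\ge\varepsilon/200\ge2\kappa+\Delta^2/(250M)$. The expression in braces is bounded by (4.7), because

$$
\alpha\omega\le\frac{t^2}{\varepsilon\gamma},\qquad
\frac\omega{\lambda^2}=\frac{t^2}{\varepsilon\gamma^2},\qquad
\frac{t^4}{\alpha\varepsilon^3}\le\frac{t^2}\varepsilon\Big(\frac2{\lambda^2}+\frac1\gamma\Big).\qquad\square
$$

## 5 Long-range order

### 5.1 Proof of Theorem 1.1

We keep the notation of Section 4, including (4.5) and the convention $\Delta=\Delta_\Lambda$. Fix a large $\theta$, depending only on $\delta$.

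Since $M\ge\max(\varepsilon,2t)$, we have $\varepsilon/M\le2\lambda/(1+\lambda)\le2\log(1+\lambda)$. Thus (1.2) and (4.3) give

$$
\frac{\omega M}{\Delta^2}\le\frac{4e^{2\pi/\lambda}}{\gamma^2}\,\frac\varepsilon M\le\frac8{C_\delta},
\qquad
\frac{\eta_U}\kappa=\frac{4096\,uM^3}{\varepsilon\Delta^3}\le\frac{2^{15}}{C_\delta}. \tag{5.1}
$$

For large $C_\delta$, it follows that $\eta_U\le\kappa/64$ and

$$
\frac{\theta^2\omega^2\varepsilon}{d^2}\le64\theta^2\Big(\frac{\omega M}{\Delta^2}\Big)^2\frac{\Delta^2}M\le\frac{\Delta^2}{250M}.
$$

We claim that (4.6) holds with some $\eta_0\le\kappa/64$. Let $\lambda_0\ge200$ be an absolute constant, to be fixed.

- If $\lambda\ge\lambda_0$, use (4.7). In this range $\kappa\ge t^2/(1100\varepsilon)$ and $\gamma^2\ge C_\delta\log\lambda$. For $C_\delta\ge256$ we obtain $\eta_0/\kappa\le C(C_\delta^{-1/2}+\lambda_0^{-2})$. This is at most $1/64$ when $\lambda_0$ and $C_\delta$ are large.
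- If $\lambda<\lambda_0$, use $\eta_0=\omega/2$. By (5.1), $\eta_0/\kappa=512(\omega M/\Delta^2)(M^2/t^2)\le4096(\lambda_0^2+4)/C_\delta$. This is at most $1/64$ for large $C_\delta$.

Proposition 4.4 and Lemma 4.3 now imply (P). Hence $\langle s_0s_j\rangle\ge1-Ce^{-\theta}$ for all $j$.

It remains to control the amplitude of $y_j$. By (4.1) and Lemmas 4.2 (i) and 4.3,

$$
H-E\ge\frac1{70M}\sum_j(|y_j|-\Delta)^2-\Big(\frac\omega2+\eta_U\Big)L .
$$

Take the expectation in $\psi$ and use translation invariance, (4.5) and (5.1). This gives

$$
\|(y_j-\Delta s_j)\psi\|^2\le70M\Big(\frac\omega2+\eta_U\Big)\le\frac{C\Delta^2}{C_\delta}.
$$

Choosing first $\theta$ and then $C_\delta$ large, we get $|\langle y_0y_j\rangle-\Delta_\Lambda^2|\le\frac\delta2\Delta_\Lambda^2$ for all $j$ and all large $\Lambda$. Since $\Delta_\Lambda$ converges to the solution of (1.1), Lemma 2.3 completes the proof. $\square$

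### 5.2 Proof of Theorem 1.2

(i) For each fixed $\sigma$, completing the square gives $H-\mathbb T-\mathbb U\ge-\varepsilon L/4$. The choice $\sigma\equiv1$, $b=\varepsilon$ in (4.2) gives $E\le-\varepsilon L/4$. Both bounds also hold when $g=0$. By Lemma 2.1, with $s_j=\sigma_j$,

$$
H-E-\mathbb T\ge\tfrac12u_\Lambda N_1 .
$$

For large $\Lambda$ we have $u_\Lambda\ge C_\delta t/2$. So (F) holds with $\kappa=u_\Lambda/2$ as soon as $C_\delta\ge128\cosh4\theta$. Taking $\theta$ large gives $4G_\Lambda(j)\ge1-\delta$ for all $j$.

(ii) Let $C'$ be the constant of Theorem 1.1 for $\delta/2$. The hypothesis gives $\lambda\ge C_\delta$ and $\gamma^2\ge C_\delta\log(2+\omega/t)$. Since $\lambda=\gamma^2\omega/t$, for large $C_\delta$ we have

$$
\log(1+\lambda)\le\log\gamma^2+\gamma^2/C_\delta .
$$

Thus, for large $C_\delta$, the first condition of (1.2) holds with constant $C'$, and $e^{3\pi/\lambda}\le2$.

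If $u\le\varepsilon/(2C')$, Theorem 1.1 applies, and the claim follows from $\Delta^2/\varepsilon^2\ge1-4/\lambda^2$. Otherwise $u\ge C_\delta t/(2C')$, and part (i) applies when $C_\delta$ is large enough. $\square$

### 5.3 Proof of Theorem 1.3

If $u=0$, Theorem 1.1 applies, since $\gamma^2=\varepsilon/\omega\to\infty$. Assume $u>0$.

By (S), there is $d>0$ such that $v(0)-v_*\ge d$ for large $\Lambda$. The function $e$ is Lipschitz with constant $1/2$, so $v(b)-v_*\ge d-|b|/2+b^2/(4\varepsilon)$. In particular,

$$
v(b)-v_*\ge\frac d2\quad(|b|<d),\qquad v(b)-v_*\ge\frac{b^2}{8\varepsilon}\quad(|b|\ge4\varepsilon). \tag{5.2}
$$

Let $s_j=\operatorname{sgn}y_j$. By (4.1) and (5.2), $\mathcal V-Lv_*\ge\frac d2N_0$. By Lemma 4.1, $\mathcal V-Lv_*\ge c_1(N_1-N_0)_+$, with $c_1>0$ independent of $\omega$ and of large $\Lambda$. Average these bounds, and put $\kappa=\min(c_1/2,d/12)$. Using $E\le Lv_*$, we obtain

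$$
H-E\ge\kappa N_1+2\kappa N_0-\frac{\omega L}2 .
$$

For any fixed $\theta\geq12$, condition (P) therefore holds when $\omega$ is small.

Moreover, (4.1) gives $\langle v(y_0)-v_*\rangle\le\omega/2$. By (5.2),

$$
\langle1_{\{|y_0|<d\}}\rangle\le\omega/d,\qquad\langle y_0^2\,1_{\{|y_0|\ge4\varepsilon\}}\rangle\le4\varepsilon\omega .
$$

Let $p_j$ be the ground state probability of $y_0y_j<d^2$. By Proposition 3.1, $p_j\le Ce^{-\theta}+2\omega/d$. Using $y_0y_j\ge-\frac12(y_0^2+y_j^2)$ on this event, we find

$$
\langle y_0y_j\rangle\ge d^2(1-p_j)-16\varepsilon^2p_j-4\varepsilon\omega\ge\frac{d^2}2,
$$

provided $\theta$ is large and then $\omega$ is small. Lemma 2.3 gives $\liminf_{|j|\to\infty}G(j)\ge d^2/(8\varepsilon^2)$.

Finally, the trial configuration $\sigma\equiv1$ gives $v_*\le-\varepsilon/4$. Since $\mathbb U\ge0$,

$$
v(0)\ge-\frac tL\sum_k|\cos k|\longrightarrow-\frac{2t}\pi .
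$$

Hence (S) holds whenever $\lambda>8/\pi$. $\square$

### 5.4 Proof of Proposition 1.4

We follow [KLS, MOT], keeping track of the constants. The hypotheses imply $u>0$, so $R(p)>0$ for $p\ne0$ and large $\Lambda$. We have

$$
H(h)=H-\tfrac12\sigma(Rh)+\tfrac14\langle h|Rh\rangle,\qquad\langle\sigma_j\rangle=0 .
$$

Lemma 2.2 and second-order perturbation theory give

$$
\langle\sigma(Rh)\psi|(H-E)^{-1}\sigma(Rh)\psi\rangle\le\langle h|Rh\rangle .
$$

Since $H$ and $\psi$ are real, this extends to complex $h$. Together with (2.3) and the Cauchy–Schwarz inequality, it yields

$$
\|\hat\sigma_p\psi\|^2\le\sqrt{4\bar t(1+\cos p)/R(p)},\qquad p\ne0 .
$$

Now $\bar t\le\frac tL\sum_k|\cos k|\to2t/\pi$, and $R\to\hat R/2$ uniformly. The probability measures $L^{-1}\sum_p\|\hat\sigma_p\psi\|^2\delta_p$ have Fourier coefficients $4G_\Lambda(j)$, so they converge weakly along the chosen sequence. Away from $p=0$, the limit has a density bounded by

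$$
\frac2\pi\sqrt{\frac{t(1+\cos p)}{\pi\hat R(p)}} .
$$

The remaining mass is an atom at $0$. By the Riemann–Lebesgue lemma, $4G(j)$ converges to the mass of this atom. $\square$

## Appendix A. Proof of Lemma 4.5

For a real Lipschitz function $\zeta$, the inequality $\|(\partial_y+\zeta)\varphi\|^2\ge0$ gives $-\partial_y^2\ge\zeta'-\zeta^2$. Take $\zeta$ odd, with $\zeta(y)=\nu(y-\Delta)+w(y)$ for $y\ge0$, where

$$
w(y)=\begin{cases}\nu(\Delta-4y),&0\le y\le\Delta/8,\\[2pt]
\frac12\nu\Delta\,e^{-\nu\Delta(y-\Delta/8)/2},&y\ge\Delta/8.\end{cases}
$$

Since $\zeta(0)=0$, this function is Lipschitz. We obtain

$$
-\partial_y^2+\nu^2(|y|-\Delta)^2\ge\nu+Q(|y|),\qquad Q=w'+2\nu(\Delta-y)w-w^2 .
$$

Note that $0<w\le\nu\Delta$. For $y\le\Delta/4$, this gives $Q\ge w'+\frac12\nu\Delta w$. We consider three ranges.

- For $y<\Delta/8$, we have $Q\ge-4\nu+\frac14\nu^2\Delta^2\ge\frac18\nu^2\Delta^2$.
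- For $\Delta/8<y\le\Delta/4$, we have $w'=-\frac12\nu\Delta w$, so $Q\ge0$.
- For $y\ge\Delta/4$, we have $Q=w(\frac32\nu\Delta-2\nu y-w)\ge-2\nu yw$. The function $yw(y)$ decreases in this range, because $\nu\Delta^2\ge8$. Hence $Q\ge-\frac14\nu^2\Delta^2e^{-\nu\Delta^2/16}$.

This proves the lemma. $\square$
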